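# The Price of Promptness: Tight Bounds for Truthful Auctions with Online Supply

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller receives an unknown number of identical items, one at a time, and must sell each on arrival to one of $n$ strategic bidders. Babaioff, Blumrosen and Roth (EC 2010) showed that the best welfare approximation of a truthful mechanism lies between $\Omega(\log\log n)$ and $O(\log n)$. They conjectured that their logarithmic mechanism is optimal. We show that the answer is $(1+o(1))\ln n/\ln\ln n$, which closes the gap and refutes the conjecture.

We prove the same sharp bound for truthful matching with online items, closing two gaps left by Feldman, Fusco, Leonardi, Mauras and Reiffenhäuser. For mechanisms that are truthful in expectation, the previous lower bound in that model was 2.

Our starting point is the target-schedule idea of Balseiro, Kroer and Kumar for resource allocation with an unknown horizon. We apply it with the bidders, rather than the items, as the scarce resource.

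## 1. Problems and results

### 1.1 Models

Items arrive one at a time, and each must be allocated on arrival or discarded. A bidder's utility is her value minus her payment. Payments are nonnegative, and truthful bidders have nonnegative utility. Our lower bounds need this last property only in expectation.

Following [CDF], a mechanism is **prompt** if a bidder is charged only when she receives an item and the charge is final. A **tardy** mechanism may compute payments at the end.

Truthfulness is required for every item sequence and all fixed reports of the other bidders. A randomized mechanism is **universally truthful** if truthful reporting is optimal for every outcome of its coins. It is **truthful in expectation** if truthful reporting maximizes expected utility over the coins. The **ratio** of a mechanism is the supremum, over instances, of optimal welfare divided by expected welfare.

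**Online supply [BBR].** Items are identical, and bids are submitted at the start. The mechanism knows only that the supply $\ell$ lies in $[a,b]$, for integers $1\le a\le b$. Bidder $i$ has marginal values $v_{i,1}\ge\dots\ge v_{i,d}\ge0$ for up to $d$ items.

The problem of [BBR] is the unit-demand case $d=1$ with $a=1$ and $b=n$. In that case items beyond the $n$-th can be ignored.

**Online matching [FFLMR].** There are $n$ bidders and $m$ items, and $\nu=\min(n,m)$. Bidder $i$ gets at most one item. She has value $v_i$ if the item lies in her desired set, and zero otherwise. The mechanism learns who desires an item only when that item arrives.

With **public edges**, this information is reliable. With **private edges**, it is reported by the bidders, who may misreport it arbitrarily. We assume that the mechanism is given $\nu$. If only $n$ is known, our upper bound holds with $n$ in place of $\nu$.

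### 1.2 Previous bounds

Write
$$\Lambda(x)=\frac{\ln x}{\ln\ln x}.$$
The table lists the best previous bounds known to us.

| Problem | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| Online supply; prompt; universally truthful [BBR] | $\Omega(\log\log n)$ | $O(\log n)$ | $(1\pm o(1))\Lambda(n)$ |
| The same, with an arbitrary known supply distribution [BBR] | $\Omega(\sqrt{\Lambda(n)})$, for deterministic mechanisms | $O(\log n)$ | $(1\pm o(1))\Lambda(n)$ |
| Matching; prompt, or tardy with private edges; universally truthful [FFLMR] | $\Omega(\Lambda(\nu))$ | $O(\log\nu)$ | $(1\pm o(1))\Lambda(\nu)$ |
| Matching; tardy with private edges; truthful in expectation [FFLMR] | $2$ | $O(\log\nu)$ | $(1\pm o(1))\Lambda(\nu)$ |

The first gap is posed as an open problem in [BBR, after Proposition 3.7], together with the conjecture that their $\log n$ mechanism is optimal. An $\Omega(\Lambda(n))$ bound is proved there for the restricted class of online-envy-free mechanisms.

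The $\Omega(\Lambda(\nu))$ bound of [FFLMR] concerns the more general matching problem. Its proof uses a characterization of deterministic mechanisms, so it does not cover truthfulness in expectation.

### 1.3 New results

**Theorem 1 (online supply).** Let $U=b/a$.

**(a)** There is a prompt, universally truthful mechanism with ratio $(1+o(1))\Lambda(U)$, for any number of bidders with non-increasing marginal values.

**(b)** If $n\ge b$, every prompt mechanism that is truthful in expectation has ratio at least $(1-o(1))\Lambda(U)$, even for unit-demand bidders.

Part (b) also holds for the ratio of expected welfares when values are i.i.d. from a known distribution and the supply is drawn independently from a known distribution. In that setting it needs only Bayesian truthfulness for each fixed supply.

**Theorem 2 (online matching).**

**(a)** There is a prompt, universally truthful mechanism for private edges with ratio $(1+o(1))\Lambda(\nu)$.

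**(b)** Every mechanism that is truthful in expectation has ratio at least $(1-o(1))\Lambda(\nu)$ in each of two settings: prompt payments with public edges, and tardy payments with private edges.

Each $o(1)$ is $O(\ln\ln\ln x/\ln\ln x)$, with $x=U$ or $x=\nu$, uniformly in the other parameters. Both mechanisms use posted prices and run in polynomial time. We prove Theorem 2(a) for a larger class of valuations, namely concave functions of matroid rank.

The only matching variant not covered is tardy payments with public edges. Its optimal ratio is $e/(e-1)$ [FFLMR].

## 2. The idea: bidders as a budget

Balseiro, Kroer and Kumar [BKK] study a problem without incentives. A budget $B$ must be spent over an unknown horizon $T\in[\tau_1,\tau_2]$. Their idea is to follow a time-varying schedule of spending targets $\lambda_t$, with $\sum_t\lambda_t\le B$, instead of guessing $T$.

For one resource, their algorithm earns asymptotically at least the fraction
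$$c(\lambda,T)=\frac1T\sum_{t\le T}\min\{\lambda_tT/B,\,1\}$$
of the optimum. A harmonic schedule gives $c\ge1/(1+\ln(\tau_2/\tau_1))$. Their impossibility result adds up the budget needed to be competitive at every horizon.

In a prompt auction, lowering a bidder's price over time gives her a reason to wait. Quoting her a price therefore uses her up. We regard the bidders as the budget and the supply as the horizon. Spending $\lambda$ bidders on an item yields the best of $\lambda$ random values, which is a concave reward. This analogy is only motivation, and Sections 3–5 do not depend on it.

To beat the logarithm, we replace the harmonic schedule by a staircase.

**Observation.** Let $R\ge2$ be an integer, let $N=2R$, and suppose $R^N\ge\tau_2/\tau_1$. Use $N$ consecutive blocks of lengths $k_j=\tau_1R^{j-1}$, and spend $B/N$ evenly over each block. Then $c(\lambda,T)\ge1/N$ for all $T\in[\tau_1,\tau_2]$.

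*Proof.* Let $j$ be the last block completed by time $T$. If $j<N$, then $T<k_1+\dots+k_{j+1}\le2Rk_j$. If $j=N$, then $T\le Rk_N$. In both cases $T\le Nk_j$. Block $j$ alone therefore contributes $\frac1T\cdot k_j\cdot\frac{T}{Nk_j}=\frac1N$. ∎

The least admissible $N$ is $(1+o(1))\Lambda(\tau_2/\tau_1)$. As a by-product, this matches [BKK, Theorem 2] up to a constant factor.

Two tasks remain. For the lower bounds, we must derive a budget constraint from incentives alone. For the upper bounds, we must implement a staircase truthfully without knowing the values.

## 3. The lower bounds

### 3.1 A budget constraint for payments

Call functions $x:[0,\infty)\to[0,1]$ and $P:[0,\infty)\to[0,\infty)$ a **truthful pair** if
$$v\,x(v)-P(v)\ \ge\ \max\{0,\ v\,x(z)-P(z)\}\qquad\text{for all }v,z\ge0.$$
Averages of truthful pairs are truthful pairs. Taking $v=0$ gives $P(0)=0$. By Myerson's lemma [M], $x$ is nondecreasing and $P(v)=v\,x(v)-\int_0^vx$.

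**Lemma 3.** For a truthful pair and $v>0$, put $g(v)=\frac1v\int_0^vx$. Then:

1. $0\le g(v)\le x(v)\le1$.
2. $g(Kv)\ge(1-1/K)\,x(v)$ for every $K>1$.
3. $g(v)-g(u)=\int_u^vP(z)z^{-2}\,dz$ for $0<u<v$.

*Proof.* Parts 1 and 2 follow from the monotonicity of $x$. For part 3, $g$ is absolutely continuous on $[u,v]$, and almost everywhere
$$g'(z)=\frac{z\,x(z)-\int_0^zx}{z^2}=\frac{P(z)}{z^2}.\qquad∎$$

In particular, $\int_0^\infty P(z)z^{-2}dz\le1$. This is the familiar revenue bound for the equal-revenue distribution. We use it as a budget of one unit that all horizons must share.

### 3.2 The hard distribution

Fix integers $K\ge2$, $N\ge1$ and $a\ge1$. Put $\delta=1/K$ and $R=NK^4$, and assume $n\ge aR^{N+1}$. Define
$$\ell_j=aR^j,\qquad \theta_j=(K/R)^j,\qquad c_j=K\theta_{j+1},\qquad A_j=\ell_j\theta_j=aK^j.$$
Since $c_j=\theta_j/(NK^2)$, we have $c_0>\theta_1>c_1>\dots>\theta_N>c_N$.

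The value distribution $F$ has the following parts:

- mass $\ell_j/n$ at $\theta_j$, for $j=1,\dots,N$;
- mass $NK\ell_j/n$ at $c_j$, for $j=1,\dots,N$;
- mass $1/(nN)$ spread as an exponential distribution of mean 1, which serves only to give $F$ full support;
- the remaining mass at 0.

This is a probability distribution, because
$$(1+NK)\sum_{j=1}^N\ell_j+\frac1N\le5NK\ell_N\le R\ell_N\le n.$$

Call the atoms $\theta_j$ and $c_j$ *level $j$*. Among $n$ independent draws, the bidders at $\theta_j$ have expected total value $A_j$. Those at $c_j$ are far more numerous, but their expected total value is only $NK\ell_jc_j=\delta A_j$.

Let $\mathrm{OPT}_j$ be the expected sum of the $\ell_j$ largest of the $n$ draws. The number $Z$ of draws equal to $\theta_j$ has mean $\ell_j$ and variance at most $\ell_j$. Since $\ell_j\ge K^2$,
$$\mathrm{OPT}_j\ge\theta_j\,\mathbb E\min\{Z,\ell_j\}\ge\theta_j\bigl(\ell_j-\sqrt{\ell_j}\bigr)\ge(1-\delta)A_j.\tag{1}$$

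**Proposition 4.** Let $V\sim F$. Suppose $(x_j,P_j)$, for $j=1,\dots,N$, are truthful pairs satisfying
$$n\,\mathbb E\,x_j(V)\le\ell_j\qquad\text{and}\qquad P_j(v)\le P_N(v)\ \text{ for all }v.\tag{2}$$
Put $W_j=n\,\mathbb E[V x_j(V)]$. Then
$$\sum_{j=1}^N\frac{W_j}{A_j}\le(1-\delta)^{-7}.$$

*Proof.* Let $g_j$ be the function of Lemma 3 for the $j$-th pair. Define
$$\beta_k=\int_{c_k}^{c_{k-1}}P_N(z)z^{-2}\,dz\qquad(k=1,\dots,N).$$
These numbers are nonnegative, and $\sum_k\beta_k=g_N(c_0)-g_N(c_N)\le1$.

The first condition in (2), applied to the atom $c_j$, gives $NK\ell_j\,x_j(c_j)\le\ell_j$. Hence $g_j(c_j)\le x_j(c_j)\le\delta/N$.

Now let $h\le j$. Since $K\theta_h=c_{h-1}$, Lemma 3 and $P_j\le P_N$ give
$$(1-\delta)\,x_j(\theta_h)\le g_j(c_{h-1})=g_j(c_j)+\int_{c_j}^{c_{h-1}}\frac{P_j(z)}{z^2}\,dz\le\frac\delta N+\sum_{k=h}^j\beta_k.\tag{3}$$

We bound the contributions to $W_j$ separately.

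- A level $h\le j$ contributes $A_hx_j(\theta_h)+\delta A_hx_j(c_h)\le(1+\delta)A_hx_j(\theta_h)$.
- The levels $h>j$ have values at most $\theta_{j+1}$. By (2), together they contribute at most $\ell_j\theta_{j+1}=A_j/(NK^3)\le\delta A_j/N$.
- The exponential part contributes at most $1/N\le\delta A_j/N$.

Using (3) and $A_h/A_j=\delta^{j-h}$, we obtain
$$\frac{W_j}{A_j}\le\frac{1+\delta}{1-\delta}\sum_{h=1}^j\delta^{j-h}\Bigl(\frac\delta N+\sum_{k=h}^j\beta_k\Bigr)+\frac{2\delta}N.$$

Sum over $j$. Inside the resulting double sum, the terms $\delta/N$ total at most $\delta/(1-\delta)$. The coefficient of $\beta_k$ is $\sum_{h\le k\le j}\delta^{j-h}\le(1-\delta)^{-2}$. Therefore
$$\sum_j\frac{W_j}{A_j}\le\frac{1+\delta}{1-\delta}\Bigl(\frac\delta{1-\delta}+\frac1{(1-\delta)^2}\Bigr)+2\delta\le\frac{(1+\delta)^2}{(1-\delta)^3}+2\delta\le(1-\delta)^{-7}.$$
The last step uses $1+\delta\le(1-\delta)^{-1}$ and $1+2\delta\le(1-\delta)^{-2}$. ∎

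Draw $J\in\{1,\dots,N\}$ with $\Pr[J=j]$ proportional to $1/A_j$. By (1) and Proposition 4,
$$\mathbb E\,\mathrm{OPT}_J\ \ge\ N(1-\delta)^8\;\mathbb E\,W_J.\tag{4}$$

Given a large $U$, choose
$$K=\lceil\ln\ln U\rceil,\qquad N=\Bigl\lfloor\frac{\ln U}{\ln(K^4\ln U)}\Bigr\rfloor-1.$$
Then $R\le K^4\ln U$, so $R^{N+1}\le U$. Moreover $N(1-\delta)^8\ge(1-o(1))\Lambda(U)$. It remains to extract pairs satisfying (2) from a mechanism.

### 3.3 Prompt payments

**Proof of Theorem 1(b).** Take $U=b/a$. Then every $\ell_j$ lies in $[a,b]$, and $n\ge aR^{N+1}$. Draw the values independently from $F$.

Suppose the supply is $\ell_j$ and bidder $i$ reports $v$. Let $x_{ij}(v)$ be her probability of winning and $P_{ij}(v)$ her expected payment, both taken over the coins and the other bidders' values. Bayesian truthfulness and interim individual rationality say that this is a truthful pair. Truthfulness in expectation implies Bayesian truthfulness.

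Let $(x_j,P_j)$ be the average of these pairs over $i$. At most $\ell_j$ items are sold, so $n\,\mathbb E\,x_j(V)\le\ell_j$.

For fixed bids and coins, the run with supply $\ell_j$ is a prefix of the run with supply $\ell_N$. Charges are nonnegative and final, so $P_j\le P_N$.

Finally, $W_j$ is the mechanism's expected welfare at supply $\ell_j$. Inequality (4), with random supply $\ell_J$, proves the claim. ∎

**Proof of Theorem 2(b) for prompt payments.** Take $a=1$ and $U=\nu$. Let $I_j$ be the random instance in which values are i.i.d. from $F$ and every bidder desires exactly the first $\ell_j$ items. Nobody desires the remaining items.

The instances $I_j$ and $I_N$ are indistinguishable through time $\ell_j$. The preceding proof therefore applies unchanged. ∎

### 3.4 Tardy payments with private edges

For deterministic mechanisms, [FFLMR] show that private edges force payments to be essentially prompt. For truthfulness in expectation we need only the inequality $P_j\le P_N$, and a single deviation gives it.

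**Proof of Theorem 2(b) for tardy payments.** Use the same instances $I_j$. Write $(v,j)$ for the type that has value $v$ and desires exactly the first $\ell_j$ items.

Fix a bidder $i$. Let every other bidder $k$ report $(V_k,N)$, with the $V_k$ drawn independently from $F$. When $i$ reports $(v,j)$, let $x_{ij}(v)$ be her probability of receiving one of the first $\ell_j$ items, and let $P_{ij}(v)$ be her expected payment. Truthfulness among the types $(\cdot,j)$, together with individual rationality, makes this a truthful pair.

The allocation of the first $\ell_j$ items depends only on the reports about those items. This has two consequences.

First, $x_{ij}$ is also bidder $i$'s interim allocation rule in $I_j$. Let $(x_j,P_j)$ be the average over $i$. Then $n\,\mathbb E\,x_j(V)\le\ell_j$, and $W_j$ is the expected welfare on $I_j$.

Second, a bidder of type $(v,j)$ who reports $(v,N)$ still receives a desired item with probability $x_{ij}(v)$. Her expected payment becomes $P_{iN}(v)$. This deviation cannot be profitable, so
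$$v\,x_{ij}(v)-P_{ij}(v)\ \ge\ v\,x_{ij}(v)-P_{iN}(v).$$
Hence $P_j\le P_N$. Both conditions in (2) hold, and (4) completes the proof. ∎

## 4. An optimal mechanism for identical items

The mechanism implements the staircase of Section 2. It spends an equal share of the bidders on each of $N$ geometrically growing quotas.

Fix integers $K,R\ge2$ and $N\ge1$ with $R^N\ge b/a$. Put
$$L_j=aR^j,\qquad s=4KR,\qquad H=N+s.$$

A *unit* is a pair $(i,k)$, and its value is the reported $v_{i,k}$. Order all units by decreasing value, breaking ties lexicographically. Each bidder's units then appear in order of $k$.

**Mechanism A.**

1. Give each bidder one of $H$ labels, independently and uniformly. There are $s$ *sample* labels, and the other labels are *tiers* $1,\dots,N$. Sample bidders receive nothing and pay nothing.
2. Let $p_j$ be the value of the $L_j$-th unit among the sample bidders' units, or 0 if there is no such unit. A unit of a tier-$j$ bidder *passes* if fewer than $L_j$ sample units precede it.
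3. Serve the tiers in the order $1,\dots,N$, and the bidders within a tier in index order. On her turn, a tier-$j$ bidder receives arriving items at price $p_j$ each, one for each of her passing units. Tier $j$ ends when all its bidders have been served or it has received $L_j$ items.

**Proposition 5.** Mechanism A is prompt and universally truthful. Its ratio is at most $H/(1-1/K)$.

*Proof.* Promptness is immediate.

*Truthfulness.* Fix the labels, the supply and the other reports. A sample bidder has utility zero whatever she reports.

A tier-$j$ bidder cannot affect $p_j$, or the supply and quota that remain when her turn starts. She can only choose how many items to buy at price $p_j$, up to a fixed limit. If she is truthful, her passing units have value at least $p_j$ and her other units have value at most $p_j$. Truthful reporting therefore maximizes her utility, and that utility is nonnegative.

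*Welfare.* Fix $\ell\in[a,b]$, and choose $j\in\{1,\dots,N\}$ with $L_{j-1}\le\ell\le L_j$. An optimal allocation serves the first $\ell$ units, or all units if there are fewer. Suppose bidder $i$ owns $o_i$ of these units, with total value $w_i$. Then $\sum_iw_i=\mathrm{OPT}$.

Fix $i$, and condition on the event that she is in tier $j$. This event has probability $1/H$. Each of her $o_i$ units has fewer than $\ell\le L_j$ predecessors, so they all pass.

For $h\le j$, let $D_h$ be the smaller of $L_h$ and the number of passing units of tier-$h$ bidders other than $i$. Put $D=\sum_{h\le j}D_h$. At most $D$ items are sold before her turn. Since $o_i\le\ell\le L_j$, she receives at least
$$\min\{o_i,(\ell-D)^+\}\ \ge\ o_i\,(1-D/\ell)^+$$
items. Her marginal values are non-increasing, so her value is at least $(1-D/\ell)\,w_i$.

We claim that $\mathbb E D_h\le2L_h/(s+1)$. Let $G_0$ be the set of tier-$h$ bidders other than $i$. Let $G_1,\dots,G_s$ be the sets of bidders with each of the $s$ sample labels. These $s+1$ random sets are exchangeable.

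Let $Y_g$ count the units of $G_g$ that have fewer than $L_h$ predecessors within $G_g$ and fewer than $L_h$ predecessors in the other $s$ sets combined. Then $Y_0=D_h$, and all the $Y_g$ have the same distribution. Every counted unit is among the first $2L_h$ units of $G_0\cup\dots\cup G_s$. Hence $\sum_gY_g\le2L_h$, which proves the claim.

It follows that
$$\mathbb E D\le\frac{4L_j}{s+1}\le\frac{4R\ell}{s+1}\le\frac\ell K.$$
Bidder $i$'s unconditional expected value is thus at least $(1-1/K)\,w_i/H$. Summing over $i$ proves the proposition. ∎

**Proof of Theorem 1(a).** For large $U$, take
$$K=\lceil\ln\ln U\rceil,\qquad R=\lceil(\ln U)/K^4\rceil,\qquad N=\lceil\ln U/\ln R\rceil.$$
Then $\ln R=\ln\ln U-O(\ln\ln\ln U)$ and $s=O(\Lambda(U)/K)$. Hence $H/(1-1/K)=(1+o(1))\Lambda(U)$. ∎

## 5. An optimal mechanism for heterogeneous items

We allow valuations of the form $v_i(S)=f_i(r_i(S))$. Here $r_i$ is the rank function of a private matroid on the items. The function $f_i$ is private, concave and nondecreasing, with $f_i(0)=0$. These valuations are monotone and submodular. Matching is the case of rank at most one, with the undesired items as loops.

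Let $\nu$ be a known bound on the number of items used by some optimal allocation. One may take $\min(n,m)$ for matching and $m$ in general. The mechanism queries valuations only on items that have already arrived.

We now place the staircase on prices instead of quantities. Learning nondecreasing prices from bidders who are set aside follows the explore–exploit approach of [FFLMR]. Offering decreasing prices to successive random groups appears in Dobzinski's offline auction [D]. Charging unavailable items to revenue is standard [DNS].

Fix integers $K,R\ge2$ and $N$ with $R^{N-1}\ge K^2\nu$. Put
$$\delta=1/K,\qquad s=K^2R,\qquad H=N+2s.$$

**Mechanism B.**

1. Give each bidder one of $H$ labels, independently and uniformly. There are $s$ *sample* labels, $s$ *idle* labels, and *tiers* $1,\dots,N$. Sample and idle bidders receive nothing and pay nothing.
2. When item $t$ arrives, set
$$M_t=\max\{v_k(\{u\}):\ k\text{ is a sample bidder},\ u\le t\},$$
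with $M_t=0$ if there are no sample bidders. The price for tier $j$ is $p_{j,t}=M_t/R^{j-1}$.
3. Offer item $t$ to the tiers in the order $1,\dots,N$, and within each tier in index order. Sell it to the first bidder whose marginal value for it strictly exceeds her price. She pays that price.

**Proposition 6.** Mechanism B is prompt and universally truthful. Its ratio is at most $H/(1-\delta)^4$.

*Proof.* Promptness is immediate.

*Truthfulness.* Fix the labels, the items and the other reports. Sample and idle bidders have utility zero whatever they report.

Consider a bidder $i$ in some tier. She affects neither the prices nor the bidders ahead of her in the offer order. She therefore faces a fixed set $Q$ of offered items, at fixed prices $p_t\ge0$ that are nondecreasing in $t$.

Let $t_h$ be the first time $t$ at which $r_i(Q\cap\{1,\dots,t\})=h$. Put $\Delta_h=f_i(h)-f_i(h-1)$.

A subset of $Q$ of rank $k$ contains $k$ independent items, and the $h$-th of these arrives no earlier than $t_h$. Its utility is therefore at most
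$$\sum_{h=1}^k(\Delta_h-p_{t_h}).$$
The summands are non-increasing in $h$. A truthful bidder buys $t_1,t_2,\dots$ for as long as the summands are positive. She buys nothing else: items between these times have marginal value zero, and after the first nonpositive summand no marginal value exceeds the price. She thus attains the maximum utility, which is nonnegative.

*Welfare.* Let $W$ be the expected welfare, and assume $\mathrm{OPT}>0$. Fix an optimal allocation $(O_i)$ that uses at most $\nu$ items. For $t\in O_i$, put
$$w_t=v_i(O_i\cap\{1,\dots,t\})-v_i(O_i\cap\{1,\dots,t-1\}).$$
Then $\sum_tw_t=\mathrm{OPT}$. Write $w(C)=\sum_{t\in C}w_t$. Submodularity gives $v_i(C)\ge w(C)$ for all $C\subseteq O_i$.

Call $t$ *heavy* if $w_t\ge\delta\,\mathrm{OPT}/\nu$. The heavy items have total weight at least $(1-\delta)\mathrm{OPT}$. From now on, sums over $t$ range over heavy items.

For a heavy $t\in O_i$, consider the run in which $i$ is made idle and all other labels are unchanged. In that run, let $J_t$ be the least $j$ with $p_{j,t}\le\delta w_t$. Such a $j$ exists, because $M_t\le\mathrm{OPT}$ gives
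$$p_{N,t}\le\delta^2\,\mathrm{OPT}/\nu\le\delta w_t.$$

Say that $t$ is *blocked* if that run sells it to a bidder in one of the tiers $1,\dots,J_t$. Both $J_t$ and this event are determined by the labels of the bidders other than $i$. Put
$$q_t=\Pr[t\text{ is blocked and }J_t=1],\qquad q'_t=\Pr[t\text{ is blocked and }J_t\ge2].$$

*Step 1: unblocked items give value.* Let $C_i$ be the set of heavy, unblocked $t\in O_i$ for which $i$'s actual label is tier $J_t$. By independence,
$$\Pr[t\in C_i]=(1-q_t-q'_t)/H.$$

When $i$ is in a tier, the prices and the purchases of the bidders ahead of her are the same as when she is idle. So every $t\in C_i$ is offered to her at a price of at most $\delta w_t$.

Let $S_i$ be her final bundle. If $t\in C_i\setminus S_i$, she declined $t$. By submodularity, its marginal value with respect to $S_i$ is then at most $\delta w_t$. Hence
$$w(C_i)\le v_i(C_i)\le v_i(S_i\cup C_i)\le v_i(S_i)+\delta\,w(C_i).$$
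Taking expectations and summing over $i$ gives
$$W\ge\frac{1-\delta}H\sum_tw_t\,(1-q_t-q'_t).\tag{5}$$

*Step 2: blocking with $J_t=1$ is rare.* Consider the $s+1$ labels consisting of tier 1 and the sample labels. For each of them, take the maximum of $v_k(\{t\})$ over bidders $k\ne i$ with that label, or 0 if there are none. These maxima are exchangeable.

If a tier-1 bidder buys $t$, her singleton value for it exceeds $M_t$. The tier-1 maximum is then strictly the largest. Therefore
$$q_t\le\frac1{s+1}\le\delta.\tag{6}$$

*Step 3: other blocking gives revenue.* Suppose $t$ is blocked and $J_t\ge2$. The run with $i$ idle then sells $t$ at a price of at least
$$p_{J_t,t}=p_{J_t-1,t}/R>\delta w_t/R.$$
Independently of this event, $i$ really is idle with probability $s/H$. The expected revenue from item $t$ is therefore at least
$$\frac sH\cdot q'_t\cdot\frac{\delta w_t}R=\frac{q'_tw_t}{\delta H}.$$
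Utilities are nonnegative, so revenue is at most welfare. Thus
$$\sum_tq'_tw_t\le\delta HW.\tag{7}$$

Combining (5), (6) and (7) yields
$$\frac{HW}{1-\delta}\ge(1-\delta)^2\,\mathrm{OPT}-\delta HW.$$
Since $(1-\delta)^{-1}+\delta\le(1-\delta)^{-2}$, we conclude that $\mathrm{OPT}\le HW/(1-\delta)^4$. ∎

**Proof of Theorem 2(a).** For large $\nu$, take
$$K=\lceil\ln\ln\nu\rceil,\qquad R=\lceil(\ln\nu)/K^4\rceil,\qquad N=1+\lceil\ln(K^2\nu)/\ln R\rceil.$$
Then $N=(1+o(1))\Lambda(\nu)$ and $s=O(\Lambda(\nu)/K)$. Hence $H/(1-\delta)^4=(1+o(1))\Lambda(\nu)$. ∎

## 6. What remains open

Our bounds determine the leading term of the optimal ratio, including its constant, but not the second-order term. Our mechanisms charge different prices to different tiers. They therefore do not decide whether $o(\log n)$ is attainable within the online-envy-free subclass of [BBR].
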